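# The quantifier depth at which the zero–one law fails

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $s\ge2$. Let $S_k$ be the set of $\alpha\in(0,s-1)$ for which the random hypergraph $G^s(n,n^{-\alpha})$ does not obey the zero–one $k$-law. The union of the sets $S_k$ consists of all rationals in $(0,s-1)$ [1, 2]. Describing all the spectra $S_k$ therefore amounts to computing, for rational $\alpha$,
$$\kappa(\alpha)=\min\{k:\alpha\in S_k\}.$$

### Previous results

The known sharp results concern the two ends of the interval, or small $k$.

* For graphs and $k\geq4$, Zhukovskii proved $\min S_k=1/(k-2)$ and $\max S_k=1-1/(2^k-2)$. Spencer and Zhukovskii estimated the extreme limit points (see [3]). Yarovikov and Zhukovskii proved that $S_4$ is finite.
* For $s\ge3$, Popova [4] located $\max S_k$ within two values, both at distance about $2^{-(k-s+2)}$ from $s-1$.
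* For graphs, Zhukovskii and Matushkin [5] found an explicit interval free of $S_k$ to the left of every rational. When the numerator is at most 2, the logarithm of its length has the right order.
* Spencer and Tardos [6] studied how the limiting truth value of a single sentence can depend on $\alpha$.
* Hershko and Zhukovskii [7] studied the least depth of a sentence distinguishing two independent copies of $G(n,n^{-\alpha})$. For irrational non-Liouville $\alpha$, they proved the bounds $\Omega(\ln\ln\ln n)$ and $O(\ln n/\ln\ln n)$.

Apart from [4], I cite the literature from memory.

### New results

For real $\alpha>0$, put $\beta_0=0$ and
$$\beta_{i+1}=\max\Big\{\frac ve\le\alpha:\ v\in\mathbb Z,\ e\in\mathbb N,\ \frac{v-1}e\le\beta_i\Big\}.\tag{1}$$
If $\beta_i<\alpha$, this set has an element above $\beta_i$ and only finitely many above any $\beta_i+\varepsilon$. So the maximum exists and exceeds $\beta_i$.

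For rational $\alpha$, let $h(\alpha)$ be the first $i$ with $\beta_i=\alpha$. It is finite by Lemma 7. This purely arithmetic quantity determines $\kappa$ up to an additive iterated logarithm.

**Theorem 1.** Let $\alpha\in(0,s-1)$ be rational with denominator $q$.

(a) $\kappa(\alpha)\ge h(\alpha)$.

(b) If $\alpha$ is at distance at least $\eta>0$ from the integers, then
$$\kappa(\alpha)\le h(\alpha)+C(s,\eta)\log^*q.$$

**Corollary 2.** Let $I\subset(0,s-1)$ be a nondegenerate closed interval containing no integer. As $Q\to\infty$, all but a proportion $o(1)$ of the reduced fractions $\alpha\in I$ with denominator $q\le Q$ satisfy
$$\kappa(\alpha)=\log_2\ln q+O(\log^*q).$$

**Corollary 3.** For every reduced fraction $a/b\in(0,s-1)$ with $b\ge2$,
$$\frac ab-\sup\big(S_k\cap(0,a/b)\big)=\Theta\big((b+1)^{-k}\big)\qquad(k\to\infty).$$

Thus the rate $2^{-k}$ in [4] is the case $b=1$ of a general law.

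The method also closes the gap in [7] for almost every exponent. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and "whp" for "with probability tending to 1".

**Theorem 4.** Let $\alpha\in(0,1)$ be irrational with $\|e\alpha\|\ge e^{-1-o(1)}$ as the integer $e$ tends to infinity. This holds for almost every $\alpha$ and, by Roth's theorem, for every algebraic irrational. Then whp the least quantifier depth of a sentence distinguishing two independent copies of $G(n,n^{-\alpha})$ is
$$(1+o(1))\log_2\ln\ln n.$$

**Scope.** Theorem 1(a) is attained: $h(s-1-1/m)=s-2+\lceil\log_2m\rceil$, which matches [4, Theorem 8]. Some dependence on $\eta$ in (b) is necessary, since for graphs $h(1/m)=1$ and $\kappa(1/m)=m+2$. I do not know whether the term $\log^*q$ is needed, and I do not decide between Popova's two candidates for $\max S_k$.

**Credit.** The main contribution is the upper bounds. The lower bounds use the closure method of [1], and I recall one-sided approximations like (1) from [6], so I claim no novelty for those ideas. The construction draws on Bukh and Conlon's balanced rooted trees and on the $\log^*$-depth definitions of trees by Pikhurko, Spencer and Verbitsky. Distinguishing two samples by a large family of individually rare subgraphs is an idea of [7].

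## 2. The lower bound

Put $\ell=\ln n$. For vertex sets in a hypergraph, write
$$\delta_\beta(X)=|X|-\beta e(X),\qquad \delta_\beta(Y/X)=\delta_\beta(X\cup Y)-\delta_\beta(X),$$
and let $\delta=\delta_\alpha$. Call $B\supseteq A$ *safe* over $A$ if $\delta(C/A)>0$ whenever $A\subsetneq C\subseteq B$. Call a nonempty set $Y$, disjoint from $B$, *rigid* over $B$ if $\delta(Y/B\cup Y')<0$ for all $Y'\subsetneq Y$.

We need the generic extension theorem of [1] with slowly growing parameters.

**Lemma 5.** Let $\gamma$ be the least nonzero value of $|v-\alpha e|$ over integers $0\le v\le m$ and $e\ge0$. If $m,1/\gamma\le\ell^{o(1)}$, then whp $G=G^s(n,n^{-\alpha})$ has the following properties.

(a) Every set of at most $m$ vertices has $\delta\ge0$.

(b) Let $B$ be a hypergraph on at most $m$ vertices, safe over $A$. Every induced embedding $A\to A'\subseteq G$ extends to an induced embedding $B\to B'\subseteq G$ such that, whenever $Y$ is rigid over $B'$ and $|B'\cup Y|\le m$, no edge inside $B'\cup Y$ meets both $Y$ and $B'\setminus A'$.

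*Proof.* There are $\exp(\ell^{o(1)})=n^{o(\gamma)}$ configurations on at most $m$ vertices. A union bound gives (a).

For (b), assume $B\ne A$, fix an injection of $A$, and put $w=\delta(B/A)$. Count its injective extensions that preserve the edges not inside $A$. Their expected number is $\mu\sim n^w$. By safety, the overlap sum in Janson's lower-tail inequality [8] is at most $\mu^2n^{-\gamma+o(\gamma)}$. So there are at least $\mu/2$ extensions, except with probability $\exp(-n^{\gamma-o(\gamma)})$.

An unsuitable extension yields a copy of a configuration $B^*$ that is either $B$ with an extra edge not inside $A$, or $B\cup Y$ with $Y$ rigid over $B$ and an edge meeting both $Y$ and $B\setminus A$. We claim that
$$\delta(B^*/C)\le w-\gamma\qquad(A\subseteq C\subseteq B^*).$$
In the first case this follows from safety and $\alpha\ge\gamma$. In the second case,
$$\delta(B^*/C)=\delta(Y/B\cup C)+\delta(B/C),\qquad \delta(B/C)\le w-\delta(B\cap C/A).$$
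Rigidity gains $\gamma$ if $Y\not\subseteq C$, and safety gains $\gamma$ if $B\cap C\ne A$. If $C=A\cup Y$, the crossing edge gains $\alpha$.

Exposing copies one at a time, we see that the $j$-th moment of the number of extensions of type $B^*$ is at most $((jm+1)^mn^{w-\gamma})^j$. Take $j=\lceil4(m+1)/\gamma\rceil$. By Markov's inequality, this number exceeds $n^{w-\gamma/2}$ with probability at most $n^{-m-1}$. A union bound over configurations and injections shows that whp fewer than $\mu/2$ extensions are unsuitable in every case. ∎

**Proposition 6.** Suppose $\beta_k<\alpha$. Put $c=\alpha/(\alpha-\beta_k)$ and $m=\lceil(2c)^k\rceil$. Any two hypergraphs satisfying (a) and (b) agree on all sentences of depth at most $k$.

*Proof.* Write $\delta_i=\delta_{\beta_i}$. By (a), $\delta_i(X)\ge|X|/c$ for $i\le k$ and $|X|\le m$. Call $A$ *$i$-closed* if $\delta_i(C/A)>0$ for all $C\supsetneq A$ with $|C|\le m$. An $(i+1)$-closed set is $i$-closed.

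In the Ehrenfeucht game, Duplicator maintains the following invariant. With $i$ rounds left, the chosen vertices lie in $i$-closed sets $A,A'$ of size at most $(2c)^{k-i}$, and they correspond under an isomorphism $A\to A'$. Initially both sets are empty.

Suppose $i+1$ rounds remain and Spoiler chooses $x$ on the side of $A$. If $x\in A$, use the isomorphism. Otherwise choose $B\supseteq A\cup\{x\}$ with $|B|\le m$ minimizing $\delta_i(B)$, and maximal subject to this. Then $B$ is $i$-closed, $\delta_i(B/A)\le1$, and $|B|\le c(|A|+1)$.

No $C$ with $A\subsetneq C\subseteq B$ has both $\delta(C/A)\le0$ and $\delta_i(C/A)\le1$, since (1) would then give $\delta_{i+1}(C/A)\le0$. In particular, $\delta(B/A)>0$. If some such $C$ had $\delta(C/A)\le0$, then $\delta_i(C/A)>1$. This gives $\delta(B/C)\le\delta_i(B/C)<0$ and hence $\delta(B/A)<0$, a contradiction. So $B$ is safe over $A$.

Duplicator answers in the copy $B'$ given by (b). Suppose $B'$ is not $i$-closed, and take a minimal nonempty witness $Y$ disjoint from $B'$. Since $\beta_i<\alpha$, minimality makes $Y$ rigid over $B'$. Then (b) gives $\delta_i(Y/A')=\delta_i(Y/B')\le0$, contradicting the closedness of $A'$. ∎

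Taking $k<h(\alpha)$ proves Theorem 1(a).

## 3. Arithmetic

Write $\alpha=g+\theta$, where $g=\lfloor\alpha\rfloor$ and $\theta=p/q\in(0,1)$ is reduced. The sequence (1) for $\alpha$ begins $0,1,\dots,g$ and continues as $g$ plus the sequence for $\theta$. Thus $h(\alpha)=g+h(\theta)$. In this section, $\beta_i$ refers to $\theta$.

An integer vector $u=(v,e)$ has *size* $e$, *slope* $v/e$ and *surplus*
$$D(u)=\theta e-v.$$

Starting from $p/q$, repeatedly replace a fraction by its left neighbour in the Farey sequence whose order is its own denominator. This gives fractions
$$0=\rho_0<\dots<\rho_J=\theta,\qquad \rho_j=p_j/q_j,$$
with $1=q_0<\dots<q_J=q$ and $p_{j+1}q_j-p_jq_{j+1}=1$. Call the vectors $u_j=(p_j,q_j)$ *atoms*. The determinant identities give $u_{j-1}+u_{j+1}=c_ju_j$ with integers $c_j\ge2$. Consequently
$$q_{j+1}\ge2q_j-q_{j-1},\qquad \theta=D(u_0)>D(u_1)>\dots>D(u_J)=0.\tag{2}$$

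Consecutive atoms form a basis of $\mathbb Z^2$. So every vector of positive size and slope in $[0,\theta]$ is a nonnegative integer combination of two consecutive atoms. We call this its *decomposition*. If the slope is at most $\rho_j$, only atoms of index at most $j$ occur.

The *level* of $u_j$ is the least $i$ with $\rho_j\le\beta_i$.

**Lemma 7.** Every $\beta_i$ is one of the $\rho_j$. For $j\ge1$, all atoms in the decomposition of $u_j-(1,0)$ have smaller level than $u_j$.

*Proof.* Suppose $\beta_i<\theta$ is the slope of an atom. Choose $l$ with $\rho_l<\beta_{i+1}\le\rho_{l+1}$, so that $\beta_i\le\rho_l$. A vector attaining the maximum in (1) equals $au_l+bu_{l+1}$ with $b\ge1$. The linear form $v-\beta_ie$ is at most 1 on this vector and is nonnegative on both atoms. So it is at most 1 on $u_{l+1}$, and $\beta_{i+1}=\rho_{l+1}$.

If $u_j$ has level $i+1$, then $j\le l+1$, and so $\rho_j-1/q_j\le\rho_{l+1}-1/q_{l+1}\le\beta_i$. ∎

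Let $j_*$ be least with $\rho_{j_*}\ge(p-1)/q$. Then $j_*<J$, and we set
$$\Delta=1/D(u_{j_*})\le q.$$
We will prove the following strengthening of Theorem 1(b):
$$\kappa(\alpha)\le h(\alpha)+O_{s,\eta}(1+\log^*\Delta).\tag{3}$$

**Lemma 8.** Let $\psi\ge1$ be a fixed nondecreasing function with $\|e\theta\|\ge1/(e\psi(e))$ for $1\le e<q$. For $i<h(\theta)$, put $X_i=1/(\theta-\beta_i)$.

(a) For $1\le X<q$, some fraction below $\theta$ with denominator at most $X$ is within $4\psi(X)/X^2$ of $\theta$.

(b) If $\psi(x)=K\ln^2(2x)$, then $h(\theta)=\log_2\ln q+O_K(1)$.

(c) If $\psi(x)=x^{o(1)}$, then $\ln X_i=2^{(1+o(1))i}$ and $h(\theta)=(1+o(1))\log_2\ln q$, uniformly in $\theta$.

*Proof.* Let $e,e'$ be the denominators of the Farey neighbours of order $\lfloor X\rfloor$ surrounding $\theta$. Their distance is $1/(ee')$, and $e+e'>X$. The hypothesis gives $e'\le e\psi(X)$ and $e\le e'\psi(X)$. This proves (a).

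Let $i+1<h(\theta)$. Every fraction at most $\theta$ with denominator at most $X_i$ competes in (1). So $X_i<q$, and (a) gives $X_{i+1}\ge X_i^2/(4\psi(X_i))$. Conversely, if $\beta_{i+1}=\rho_j$, then $q_j\le(1+D(u_j))X_i\le2X_i$ and $X_{i+1}\le q_j^2\psi(q_j)$. Hence
$$|\ln X_{i+1}-2\ln X_i|\le\ln(4\psi(2X_i)).$$
Also $X_0\le\psi(1)$, $X_i\ge q_i\ge i+1$, and $q\le X_{h(\theta)-1}\le q^2$. This proves (c).

In case (b), $\ln X_i$ grows geometrically after $O_K(1)$ steps. The relative errors are then summable, so $\ln X_i=\Theta_K(2^i)$. ∎

## 4. A balanced hypergraph

Assume $\eta\le\theta\le1-\eta$. Implicit constants now depend only on $s$ and $\eta$. We may assume $p\ge s$, since this excludes only finitely many $\alpha$, each with finite $\kappa(\alpha)$.

We build a hypergraph of density $1/\alpha$ from trees attached to a few special vertices. Lemma 7 allows the trees to be taken apart in about $h(\theta)$ moves. The difficulty is that Duplicator could fold different branches together. We prevent this by labelling branches with much smaller trees, which are labelled in the same way. There are $O(1+\log^*\Delta)$ such scales, and each costs $O(1)$ extra quantifiers.

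### 4.1 Building blocks

A *bundle* is a finite rooted tree, drawn with its root, the *apex*, at the top. Its leaves other than the apex are *slots*. Its remaining non-apex vertices are *inner*. Its vector is (number of inner vertices, number of edges).

The *branch* of an edge $f$ is the bundle formed by $f$ and everything below it. Write $D(f)$ for its surplus. A bundle is *valid* if $0<D(f)\le\theta$ for every edge $f$.

In a valid bundle, let each edge $f$ give weight $D(f)$ to its upper end and $\theta-D(f)$ to its lower end. Adding up vectors gives:

**(W)** Every inner vertex receives weight 1, every slot receives 0, and the apex receives the surplus of the bundle.

A *wire* is a valid bundle $W$ with one edge at the apex and a distinguished slot, the *exit*, such that $D(f)\ge D(W)$ along the path from apex to exit. We make wires in two ways.

**Composition.** Take wires $W_1,W_2$ and a possibly empty valid bundle $B$. Identify the exit of $W_1$ with the apexes of $W_2$ and $B$, and call this vertex the *centre*. The resulting vector $u$ is the sum of the three vectors and $(1,0)$.

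If $0<D(u)\le\min(D(W_1),D(W_2))$, the result is a wire whose exit is that of $W_2$. Indeed, values on the apex–exit path of $W_1$ decrease by $D(W_1)-D(u)$, and all other values are unchanged.

Call a vector $(v,e)$ *admissible* if $v\ge0$, $1\le e\le q$ and its surplus lies in $(0,s]$. Its decomposition does not use $u_J$.

Every atom $u_j$ with $j<J$ is the vector of a wire. For $u_0$, take a single edge. For $j\ge1$, the vector $u_j-(1,0)$ has surplus greater than 1, so it decomposes into at least two earlier atoms. Compose their wires, using (2). Joining wires at a common apex now realizes every admissible vector by a valid bundle.

**Links.** Let $a$ be the largest integer with $\tau:=1-a(1-\theta)>0$. A path with $a$ edges is a valid bundle of surplus $\tau\le1-\theta$. Call it a *tail*.

Let $u$ be admissible, with $D(u)\le\theta$ and size above a sufficiently large constant. Let $m\ge1$ be least such that
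$$u'=u-(m,m+1)-(a-1,a)$$
has positive surplus. Since $D(u')=D(u)-\theta-\tau+m(1-\theta)$, we have $m\le1/\eta+1$ and $D(u')\le1-\theta$. Thus $u'$ is admissible.

Take a path $x_0x_1\dots x_{m+1}$ with a tail attached at $x_m$. Call this tree a *link*, with *start* $x_0$, *head* $x_1$ and exit $x_{m+1}$. It has at most $2/\eta+2$ edges.

Attaching any valid bundle of vector $u'$ at the head gives a wire of vector $u$. Indeed, if $m\ge2$, the value of $D$ increases down the path at each $x_i$ by $1-\theta$ minus the surplus attached there. This is nonnegative, so the values rise from $D(u)$ to $\theta$. If $m=1$, these are the only two values.

### 4.2 Stages

Put $A=4(1+2s/\eta)$, and let $M^*$ be a sufficiently large constant. Start from $\max(s\Delta,2^{\sqrt{M^*}})$ and iterate $M\mapsto(\log_2M)^2$ as long as the result is at least $M^*$. List these numbers as $M_0<\dots<M_T$, and put $N_t=AM_t$. Then
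$$1\le T=O(1+\log^*\Delta),\qquad N_0=O(1),\qquad N_{T-1}=O(\ln^2q).$$

For $t<T$, we define a *stage-$t$ bundle* for each admissible vector of size at most $N_t$. For $t=T$, we do so for the vectors $(p-i,q)$ with $1\le i<s$, and call the results *top bundles*.

At stage 0, take any valid bundle with the given vector. Now let $t\ge1$, $M=M_{t-1}$ and $N=N_{t-1}$.

**Splitting.** Split the decomposition of an admissible vector into *parts* and a *remainder* as follows.

* Each atom of size at least $M$ is a part.
* Smaller atoms whose ratio of surplus to size exceeds $\eta/(2M)$ go into the remainder. Their total size is at most $2sM/\eta$.
* The other atoms are grouped greedily into parts of size in $[M,2M)$. What is left, of size less than $M$, goes into the remainder.

Every part has surplus in $(0,\theta]$. The remainder is zero or admissible, and has size at most $N/4$. Call a part *large* if its size exceeds $N$. A large part is a single atom.

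If $u_j$ is a large part, then the splitting of $u_j-(1,0)$ has at least two parts. Otherwise its only part has size above $3q_j/4$, and so is an atom $u_i$ with $i<j$. The total surplus exceeds 1, so another atom occurs. It lies in the remainder and must be $u_{i-1}$. Then (2) gives $q_j\ge2q_i-q_{i-1}>3q_j/2-M>q_j$, a contradiction. By (2), every part in this splitting also has surplus greater than $D(u_j)$.

**Realizing parts as wires.** Realize a part that is not large by a link with a stage-$(t-1)$ bundle at its head. That bundle has size in $[M/2,N]$.

For a large part $u_j$, recursively realize the parts of $u_j-(1,0)$ and compose them. Two of these wires serve as $W_1,W_2$. The other wires, together with a stage-$(t-1)$ bundle for the remainder, form $B$.

Finally, the stage-$t$ bundle for $u$ consists of the wires for its parts and a stage-$(t-1)$ bundle for its remainder, joined at the apex. It is valid and has vector $u$.

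The links used at stage $t$ form a tree, the *skeleton* of this bundle. Call the apex and the centres *junctions*. Each link starts at a junction and exits at a centre or a slot. The attached stage-$(t-1)$ bundles are the *cargoes*. There is one at each head and at most one at each junction.

The *flags* of a bundle of positive stage are the ends of the tails in its skeleton. The flags of a stage-0 bundle are all its slots.

For $t<T$, let $\Lambda_t$ be the largest level of an atom of size at most $N_t$. Put $\Lambda_T=h(\theta)$. A bundle of stage $t\ge1$ has three properties.

**(B1)** The recursion for its skeleton has at most $\Lambda_t-\Lambda_{t-1}+1$ nested centres. Indeed, the levels of nested large parts lie in $[\Lambda_{t-1},\Lambda_t]$ and strictly decrease by Lemma 7.

**(B2)** At most $N_t$ links of its skeleton start at any junction. For $t<T$, this follows from the size bound. For $t=T$, all atoms in the recursion have index at most $j_*$, so each splitting has at most $s\Delta$ parts.

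**(B3)** The cargo at each head has at least $\log_2N_t$ flags. A stage-0 bundle of size $e$ has at least $\eta e$ slots. A bundle of stage $j\geq1$ with $\nu$ flags has $\nu$ links and at most $2\nu+1$ cargoes, so
$$\text{its size is at most }(3\nu+1)N_{j-1}.\tag{4}$$
The cargo at a head therefore has $\Omega(M/\ln^2M)$ flags, whereas $\log_2N_t=\sqrt M+\log_2A$. This proves (B3) when $M^*$ is large enough.

### 4.3 Colours

Fix a top bundle and consider all bundles used in its construction. An edge has *stage $t\geq1$* if it lies in the skeleton of a stage-$t$ bundle. Edges of stage-0 bundles have stage 0. By construction:

**(S)** A vertex $x$ is the apex of at most one bundle of each stage. A stage-$t$ bundle with apex $x$ is the union of the branches of the downward edges at $x$ of stage at most $t$.

Every slot is either a flag or the exit of a link. Give slots of the second kind a special colour $*$.

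The *anchor* of a flag is the start of its link, or the apex of its stage-0 bundle. It lies at distance at most $N_0$ above the flag. The *depth* of a vertex is its distance from the apex of the top bundle. The colour of a flag records:

* its stage and its distance from its anchor;
* its depth modulo $K=\lceil2N_0\rceil+3$;
* at stage 0, an index at most $N_0$ distinguishing it from the other flags of its bundle;
* one *bit*, to be chosen.

There are $O(T)$ possible colours. Slots with the same parent have different colours, whatever the bits.

Call a bundle *asymmetric* if the identity is its only rooted automorphism that preserves all colours except possibly the bits of its own flags.

**Lemma 9.** The bits can be chosen so that every bundle is asymmetric and, in every skeleton, links with a common start have nonisomorphic coloured cargoes at their heads. The bits of the top bundle's own flags remain arbitrary.

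*Proof.* Stage-0 bundles are asymmetric because of the indices. Suppose the cargoes of a stage-$t$ bundle are asymmetric. Then different bit assignments on a cargo's own flags give nonisomorphic coloured trees. By (B2) and (B3), we can greedily make the required cargoes nonisomorphic.

The skeleton consists of the paths from the apex to the stage-$t$ flags, together with the adjacent $*$-slots. So an automorphism preserves the skeleton and permutes the cargoes. If it fixes a junction, then it fixes each head immediately below, since their cargoes differ. It then fixes the unique stage-$t$ flag below that head anchored at the junction, and hence the entire link.

Working downward, the automorphism fixes the skeleton. By induction it also fixes the cargoes. ∎

### 4.4 The hypergraph

Take three disjoint copies $R_0,R_1,R_2$ of the colour set, indexed modulo 3, and let $R$ be their union. Take a further set $Z$ of $s-2-g$ vertices.

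For each $r\in R_i$, take a top bundle $B_r$. Identify its apex with $r$, and identify each slot with its colour in $R_{i+1}$. Use the vector $(p-1-|Z|,q)$ for one of these bundles and $(p-1,q)$ for all the others. The result is a simple graph $H$.

Obtain the $s$-uniform hypergraph $\widehat H$ by adding to every edge the set $Z$ and $g$ new *private* vertices. The two original vertices of an edge remain its *ends*. For a bundle $B$, let $\widehat B$ be the corresponding subhypergraph.

Let each edge distribute weight as in (W), and also give 1 to each private vertex. It distributes $\alpha$ in total. The exceptional apex has excess weight $|Z|$. We can redirect this to $Z$, which lies in every edge. Then every vertex receives exactly 1, so
$$\delta(\widehat H)=0,\qquad \delta(X)\ge0\quad\text{for all }X\subseteq V(\widehat H).\tag{5}$$

## 5. Defining the hypergraph

Let $b$ be the largest size of a branch in the top bundles. Call a copy of $\widehat H$ in $G$, with vertex set $V$, *closed* if it is induced and $\delta(Y/V)\ge0$ whenever $|Y|\le sb$.

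**Proposition 10.** If $G$ contains a closed copy of $\widehat H$, then $G$ satisfies a sentence of depth at most $h(\theta)+O(T)$, every model of which contains $e(\widehat H)$ edges on at most $v(\widehat H)$ vertices. If $s=2$, every model contains a copy of $H$.

Fix a closed copy, and treat the vertices of $R\cup Z$ as constants. For tuples in $G$, write $\bar x\equiv_d\bar x'$ if they satisfy the same formulas of depth at most $d$. We regard edges as tuples when convenient.

If $\bar x\equiv_{d+1}\bar x'$, then every $y$ has an answer $y'$ with $(\bar x,y)\equiv_d(\bar x',y')$. We call this *playing* $y$. Say that $y$ is *$d$-definable over $x$* if $(x,y)\equiv_d(x,y')$ forces $y'=y$. Equivalently, some formula $\varphi_y(x,\cdot)$ of depth at most $d$ has $y$ as its unique solution.

An *immersion* of a bundle $B$ is a map $\pi:V(\widehat B)\to V(G)$ that:

* fixes constants and sends nonconstants to nonconstants;
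* maps every edge onto an edge;
* gives distinct images to distinct edges sharing the apex or an inner vertex.

**Lemma 11.** An immersion that sends the apex into $V$ has its whole image in $\widehat H$.

*Proof.* Consider one branch at the apex. Let $U$ be the set of its vertices, including private ones, that are mapped outside $V$. Suppose $U\ne\varnothing$, and let $E_U$ be the set of edges meeting $U$.

Use the weights from before the redirection to $Z$. Every vertex of $U$ receives weight 1 from $E_U$. A highest edge of $E_U$ gives positive weight to its upper end, which is outside $U$. Hence $|U|<\alpha|E_U|$.

Let $Y_j$ be the set of vertices with at least $j$ preimages in $U$. Suppose an edge of $G$ is the image of $m$ edges of $E_U$. These edges share no vertex of $U$, so each vertex of the image outside $V$ lies in $Y_m$. Therefore
$$\sum_{j\ge1}\delta(Y_j/V)\le|U|-\alpha|E_U|<0,$$
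contradicting closedness. So all vertices map into $V$. Since the copy is induced, all edges map into $\widehat H$. ∎

**Lemma 12.** Let $B\subseteq B_r$ be a stage-$t$ bundle with apex $x$. Let $\pi$ be an immersion such that $x'=\pi(x)$ is the apex or an inner vertex of $B_r$, and
$$\operatorname{depth}(x)-\operatorname{depth}(x')\in\{0,2\}.$$
Then the two depths are equal. If $x'$ is the apex of a stage-$t$ bundle $B'$, then $\pi$ embeds $B$ into $B'$ as a coloured rooted tree.

*Proof.* By Lemma 11, the image lies in $\widehat H$. An inner vertex has degree at least 2, so it cannot map to a private vertex. Thus inner vertices map to inner vertices, and ends of edges map to ends.

Each edge at the apex of $B$ begins a path, of some length $a\le N_0$, to a flag anchored at $x$. Its image is a nonbacktracking walk whose interior vertices are inner, so it is a path in a single top bundle. If $r\in R_i$, this bundle contains $x'$ and meets $R_{i+1}$. The only such bundle is $B_r$.

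The image path therefore ends at a flag $y$ of $B_r$ with the same colour. The integer $\operatorname{depth}(x)+a-\operatorname{depth}(y)$ lies in $[0,2a+2]$ and is divisible by $K$. So it is zero. This forces $x$ and $x'$ to have equal depth and the path to descend at every step.

The colour now shows that $x'$ is the anchor of $y$ and that the first edge keeps its stage. By (S), its image belongs to $B'$. Local injectivity forces the rest of the branch to map injectively downward, with slots going to slots of the same colour. ∎

**Lemma 13.** Suppose all inner vertices of a bundle $B$ are $d$-definable over its apex $x$, and $x\equiv_{d+s}x'$. Then $B$ has an immersion $\pi$ with $\pi(x)=x'$ such that:

(i) if $y$ is inner in $B$ and $(x,y)\equiv_d(x',y')$, then $y'=\pi(y)$;

(ii) if $f$ is an edge of $\widehat H$ outside $\widehat B$ and $(x,f)\equiv_d(x',f')$, then $f'$ is not the image of an edge of $\widehat B$.

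*Proof.* For an inner vertex $y$, let $\pi(y)$ be the solution of $\varphi_y(x',\cdot)$. It exists and is unique because $s\ge2$. Playing each edge $f_0$ separately extends $\pi$ to its private vertices, with $(x,f_0)\equiv_d(x',\pi(f_0))$. Part (i) is immediate.

Now let $f$ be any edge of $\widehat H$ with $(x,f)\equiv_d(x',f')$, and suppose $f'=\pi(f_0)$ as sets. Both ends of $f_0$ are $d$-definable over $x$, so both belong to $f$. Since $H$ is simple, $f=f_0$. This proves (ii), and also that $\pi$ is injective on edges. ∎

**Lemma 14.** Put $C_1=\lceil s(N_0+2)\rceil$ and $d_t=\Lambda_t+C_1(t+1)$. Every inner vertex of a stage-$t$ bundle is $d_t$-definable over its apex.

*Proof.* Let $B$ have apex $x$ and inner vertex $y$, and suppose $(x,y)\equiv_{d_t}(x,y')$. It suffices to find an immersion $\pi$ with $\pi(x)=x$ and $\pi(y)=y'$. By Lemma 12, such a map induces an automorphism of $B$, and then $y'=y$ by Lemma 9.

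We use induction on $t$. At stage 0, play all the at most $sN_0$ vertices of $\widehat B$.

For $t\ge1$, put $d=d_{t-1}$. Starting from the given position, follow the recursion that built the skeleton. At a large part, play its centre, and continue from the resulting position separately in each of its parts. At a link, play all vertices of its hyperedges. On reaching any wire, its apex and exit have already been played or are constants. So the answers define a consistent map $\pi$ on the skeleton.

By (B1), each run takes at most $\Lambda_t-\Lambda_{t-1}+1+sN_0$ moves. Hence every skeleton edge $f$ satisfies
$$(y,f)\equiv_{d+s}(y',\pi(f)).\tag{6}$$
Extend $\pi$ to the cargoes by Lemma 13. We have $\pi(y)=y'$: this follows from (6) if $y$ is in the skeleton, and from Lemma 13(i) otherwise.

It remains to check local injectivity. Lemma 13 handles every pair involving a cargo edge. Two edges of one link were played in the same run, so they have different images.

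Finally, suppose that edges $f_1,f_2$ of different links meet at a junction $z$ and have the same image. One of them, say $f_1$, joins $z$ to a head $w$ below it. By (6), after reordering we have $f_1\equiv_{d+s}f_2$, with $z$ corresponding to itself. Let $w'\in f_2$ correspond to $w$. It is neither $z$ nor a constant.

Lemma 13 gives an immersion of the cargo at $w$ that sends $w$ to $w'$ and avoids the edge $f_2$. By Lemma 11, its image lies in $\widehat H$. So $w'$ has degree at least 2 in $\widehat H$, and must be the other end of $f_2$.

Thus $w'$ is either the parent of $z$ or the head of another link starting at $z$. Lemma 12 excludes the first case. In the second case, it embeds the cargo at $w$ into the cargo at $w'$. By symmetry these cargoes are isomorphic, contradicting Lemma 9. ∎

*Proof of Proposition 10.* By Lemma 14, every vertex $y$ of $H$ is defined from the constants by a formula $\varphi_y$ of depth at most $d_T$. Quantify the constants existentially, require them to be distinct, and assert:

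* the formulas $\varphi_y$ have unique, pairwise distinct solutions outside $Z$;
* for each edge $xy$ of $H$, some hyperedge consists of $Z$, the solutions of $\varphi_x$ and $\varphi_y$, and $g$ further vertices satisfying none of the formulas.

This sentence has depth at most $|R|+|Z|+s+d_T=h(\theta)+O(T)$. It holds in $G$. In any model, different edges of $H$ yield different hyperedges, and these use at most $v(\widehat H)$ vertices. For $s=2$ they form a copy of $H$. ∎

## 6. The spectrum

*Proof of (3) and Theorem 1(b).* Let $\Phi$ be the disjunction of the sentences given by Proposition 10 over all $G$. Only finitely many of them are inequivalent, so $\Phi$ is a sentence of depth at most $h(\theta)+O(T)$.

Let $X$ count labelled copies of $\widehat H$ in $G^s(n,n^{-\alpha})$. By (5), $\mathbb EX\to1$ and
$$\mathbb EX^2=O_{\widehat H}\Big(\sum_{W\subseteq V(\widehat H)}n^{-\delta(W)}\Big)=O_{\widehat H}(1).$$
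So a copy exists with probability bounded away from zero. By Lemma 5(a) and $\delta(\widehat H)=0$, whp every copy is closed. Hence $\liminf\Pr(\Phi)>0$.

Conversely, $\Phi$ implies the presence of a nonempty edge set $F$ on at most $v(\widehat H)$ vertices with $v(F)\le\alpha e(F)$. Each such set is present with probability $o(1)$, and these probabilities have bounded sum. By Harris's inequality [8], all are absent with probability bounded away from zero. Hence $\limsup\Pr(\Phi)<1$. ∎

*Proof of Corollary 2.* For fixed $e$ and $q$, at most $2\varepsilon q$ residues $p$ satisfy $0<\|ep/q\|<\varepsilon$. Summing over $e<q$, the hypothesis of Lemma 8(b) fails for $O(q/K)$ reduced residues. So it fails for a proportion $O_I(1/K)$ of the fractions considered. For the others, $h(\alpha)=\log_2\ln q+O_K(1)$. Apply Theorem 1, letting first $Q$ and then $K$ tend to infinity. ∎

*Proof of Corollary 3.* Let $\alpha<a/b$ and put $x_i=a/b-\beta_i(\alpha)$. If $\beta_{i+1}=v/e$ as in (1), then $x_{i+1}\ge1/(be)$. Hence
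$$x_i\le x_{i+1}+1/e\le(b+1)x_{i+1}.$$
If $\alpha\in S_k$, Theorem 1(a) gives $\beta_k=\alpha$, and so $a/b-\alpha\ge(a/b)(b+1)^{-k}$.

For the converse, the integer part only shifts $h$ by a constant, so we may work with $0<a/b<1$. Choose $1\le e_0<b$ with $ae_0\equiv1\pmod b$. For positive $e\equiv e_0\pmod b$, the fraction $a/b-1/(be)$ has denominator $e$. Consecutive fractions of this form are Farey neighbours. Put
$$E_i=e_0(b+1)^i,\qquad \theta_i=\frac ab-\frac1{bE_i}.$$
Then $\theta_0,\dots,\theta_k$ are slopes of atoms of $\theta_k$, and $\theta_{i+1}-\theta_i=1/E_{i+1}$.

The sequence (1) for $\theta_k$ reaches or passes $\theta_0$ within $b$ steps, and then advances by at least one $\theta_i$ per step. So $h(\theta_k)\le k+b$. Moreover, $\rho_{j_*}=\theta_{k-1}$, which gives $\Delta=E_k/E_{k-1}=b+1$. By (3), $\theta_k\in S_{k+O(1)}$. ∎

## 7. Proof of Theorem 4

Here $s=2$. Choose a nondecreasing $\psi(x)=x^{o(1)}$ with $\|e\alpha\|\ge2/(e\psi(e))$ for all $e\geq1$. If $\theta=p/q$ is a continued-fraction convergent of $\alpha$ and $1\le e<q$, then
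$$\|e\alpha\|\le\|e\theta\|+e/q^2\le2\|e\theta\|.$$
So Lemma 8(c) applies uniformly to the convergents.

**Lower bound.** A convergent in $(\beta_k(\alpha),\alpha)$ has the same $\beta_0,\dots,\beta_k$ as $\alpha$. Therefore
$$\ln\frac1{\alpha-\beta_k}\le2^{(1+o(1))k}.$$
For $k=\lfloor(1-\varepsilon)\log_2\ln\ell\rfloor$, the parameter $m$ of Proposition 6 is $\ell^{o(1)}$. By the hypothesis on $\alpha$, so is $1/\gamma$. Lemma 5 and Proposition 6 show that whp no sentence of depth $k$ distinguishes the samples.

**Upper bound.** Consecutive convergent denominators $q,q'$ satisfy $q'\le q^{1+o(1)}$, and convergents alternate sides. So we can choose a convergent $\theta=p/q<\alpha$ with
$$q=\ell^{0.6+o(1)},\qquad \alpha-\theta=q^{-2+o(1)}.$$

Apply Section 4 with exponent $\theta$. Each assignment $\sigma$ of the free bits of the top bundles gives a graph $H_\sigma$. These graphs have a common vertex set, with $e=|R|q$ edges and $v=\theta e$ vertices, where $|R|=O(\log^*q)$. Thus
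$$n^{(\alpha-\theta)e}=\exp(\ell^{0.4+o(1)}).\tag{7}$$
By (4), each top bundle has at least $\nu=\ell^{0.6-o(1)}$ free bits.

Lemma 8(a), with $X=2\sqrt{q\psi(q)}$, gives a fraction in $[(p-1)/q,\theta)$ with denominator at most $X$. Its decomposition contains an atom of size at most $X$ and slope at least $(p-1)/q$. So $q_{j_*}\le X$, and every branch has size at most
$$b\le\max(X,N_{T-1})=\ell^{0.3+o(1)}.$$

*Subgraphs.* In (W), apart from the zero weights given to slots, every weight has the form $|i-j\theta|$ with $1\le j\le b$. It is therefore at least $\ell^{-0.3-o(1)}$.

For a subgraph $F\subseteq H_\sigma$ without isolated vertices, $\delta_\theta(F)=v(F)-\theta e(F)$ is the weight its vertices receive from edges outside $F$. So either $\delta_\theta(F)\ge\ell^{-0.3-o(1)}$ or $\delta_\theta(F)=0$. In the second case, following edges up and down the trees shows that $F$ is the union of the bundles $B_r$ with $r\in R\cap V(F)$. Call such an $F$ *full*. There are at most $2^{|R|}$ full subgraphs.

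*Some $H_\sigma$ appears.* Let $W$ count pairs consisting of an assignment $\sigma$ and an embedding of $H_\sigma$ in the first sample $G_1$. Let $\operatorname{emb}(F)$ be the average over $\sigma$ of the number of embeddings $F\to H_\sigma$. Classifying pairs of copies by their common edges gives
$$\frac{\mathbb EW^2}{(\mathbb EW)^2}\le1+(1+o(1))\,n^{(\alpha-\theta)e}\max_\sigma\sum_{\varnothing\ne F\subseteq H_\sigma}n^{-\delta_\theta(F)}\operatorname{emb}(F).$$
The subgraphs that are not full contribute at most
$$2^ev^v\exp(\ell^{0.4+o(1)}-\ell^{0.7-o(1)})=o(1).$$

Now let $F$ be full. Its image under any embedding also has $\delta_\theta=0$, and so is full. Specify the preimage, if any, of every vertex of $R$. There are at most $(v+1)^{|R|}$ specifications.

Two embeddings with the same specification, into $H_\sigma$ and $H_{\sigma'}$, give an isomorphism between their images that fixes the vertices in $R$. The neighbours in $R$ of a component of $H_\sigma-R$ determine its top bundle. So this isomorphism preserves each $B_r$ in the image, together with its colours. By asymmetry, the two embeddings coincide and $\sigma,\sigma'$ agree on these bundles. Hence
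$$\operatorname{emb}(F)\le(v+1)^{|R|}2^{-\nu}.$$
By (7), the full subgraphs also contribute $o(1)$. Therefore $W/\mathbb EW\to1$ in probability.

*Some copy is closed with respect to $\delta_\theta$.* Condition on the presence of a given copy. It fails to be induced with probability at most $v^2n^{-\alpha}$.

A set of $y\le2b$ outside vertices that violates closedness contributes at least $j=\lfloor y/\theta\rfloor+1$ new edges. Here $j=O(b)$, so
$$\alpha j-y\ge\theta j-y\ge\ell^{-0.3-o(1)}.$$
Such a set exists with probability at most
$$\sum_{1\le y\le2b}n^{y-\alpha j}(v+y)^{2j}\le\exp(\ell^{0.3+o(1)}-\ell^{0.7-o(1)})=o(1).$$
The expected number of copies that are not closed is thus $o(\mathbb EW)$. So whp $G_1$ contains a closed copy of some $H_\sigma$.

By Proposition 10 and Lemma 8(c), $G_1$ then satisfies a sentence of depth at most
$$h(\theta)+O(\log^*q)=(1+o(1))\log_2\ln\ln n$$
whose models all contain this $H_\sigma$. The second sample is independent of $G_1$, so it contains $H_\sigma$ with probability at most $n^{v-\alpha e}$, which is $o(1)$ by (7). Whp the sentence distinguishes the two samples. ∎
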